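\documentclass[prd,aps,twocolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ei}{\operatorname{Ei}}

\begin{document}

\title{The little rip in quantum $f(R)$ cosmology beyond minisuperspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The little rip is a possible end of a phantom expansion in which the curvature diverges in the infinite future. In metric $f(R)$ gravity, the evidence for its quantum avoidance consists of approximate solutions to the homogeneous Wheeler-DeWitt equation that fulfil the DeWitt criterion in one particular theory. In this work, we include the long-wavelength quantum fluctuations of the scalaron through the stochastic formalism and compute the probability of the event itself. It is one if $\int^\infty e^{-S}d\ln f_R$ converges and zero otherwise, where $S$ is the horizon entropy. Exactly one of the theories that reproduce the standard little rip, up to normalization, avoids it. In that theory the curvature relaxes to a stationary distribution, which we obtain in closed form, and $\ln a$ grows as $t^2$ instead of exponentially. The same dichotomy holds for all rips with $w\to-1$ and $\int(1+w)^2d\ln a<\infty$, including some that take place in a finite time. A big rip with $w$ bounded away from $-1$ is never avoided by this mechanism.
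\end{abstract}

\maketitle

\section{Introduction}

The discovery of the cosmic acceleration \cite{SN} reopened the question of how the expansion of the Universe will end. Observations place the equation of state parameter $w$ of dark energy close to $-1$ and leave room for phantom values, $w<-1$ \cite{Planck}. A lasting phantom phase can drive the curvature to infinity. This happens in a finite time at a big rip (BR) \cite{BR}, and in an infinite time at a little rip (LR) \cite{LR} or at the little sibling of the big rip (LSBR) \cite{LSBR}. No phantom matter is needed for these histories, since they are also vacuum solutions of suitable metric $f(R)$ theories of gravity.

The quantum fate of these events has been studied mainly with the Wheeler-DeWitt equation for a homogeneous universe. An event is then regarded as avoided if the wave function vanishes there, which is the DeWitt (DW) criterion \cite{DeWitt}. The criterion has been applied to the LR in general relativity \cite{GRLR} and, with the equation of Ref.~\cite{Vilenkin}, to the BR and the LSBR in $f(R)$ gravity \cite{fRBR,fRLSBR}. For the LR in $f(R)$ gravity, Borislavov Vasilev, Bouhmadi-L\'opez and Mart\'in-Moruno showed that it can be fulfilled \cite{BBM}, and later treated the three events together \cite{Review}. Other works have added anomaly-induced or thermal terms to the homogeneous field equations \cite{NO}.

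The result of Ref.~\cite{BBM} is presented there as a hint of avoidance, and it leaves several questions open. It covers only a one-parameter subfamily of the theories predicting the LR. It requires discarding part of the solutions. It relies on approximations whose control parameter grows as $a^6f_R^2$ along the classical trajectory. Moreover, the wave function obtained also decays when $a\to\infty$ at fixed curvature, so its vanishing does not say how likely a divergent curvature is (see Refs.~\cite{Criteria} for discussions of the DW criterion). Finally, all inhomogeneous modes are left out.

In this work we include those modes and calculate the probability of the rip for the whole family of theories. We use the stochastic formalism \cite{Starobinsky}, in which quantum fluctuations leaving the horizon act as a noise on the long-wavelength fields. This formalism is our physical assumption, as the minisuperspace truncation is in the works above, and we do not derive it from the Wheeler-DeWitt equation. Within it, we obtain a necessary and sufficient condition for avoidance, identify the theories that satisfy it, and find the state that replaces the rip.

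The tools come from the theory of inflation. We use the Hamilton-Jacobi form of the stochastic equations \cite{SB,TW}. The slow-roll exit probability and stationary weight can be found in Ref.~\cite{VS}, and the recurrence of the inflaton, including plateau potentials, is studied in Refs.~\cite{Recurrence}. For stochastic scalar-tensor and $f(R)$ gravity see Refs.~\cite{GLL,Launay}. To our knowledge, these methods have not been used to decide the fate of the rips. The classification of the reconstructed theories by their entropy and the late-time laws in Jordan-frame time also appear to be new.

The paper is structured as follows. Section~\ref{sec:LR} specifies the expansion histories we consider. In Sec.~\ref{sec:fR} we reconstruct the corresponding $f(R)$ theories and find their horizon entropy. In Sec.~\ref{sec:Q} we introduce the quantum fluctuations, calculate the probability of the rip and describe the stationary state. Our conclusions are given in Sec.~\ref{sec:con}. Appendix~\ref{app:valid} shows that the verdict on the LR does not depend on the details of the stochastic model, and Appendix~\ref{app:late} derives the late-time laws.

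\section{The little rip\label{sec:LR}}

We consider a spatially flat Friedmann-Lema\^itre-Robertson-Walker universe with scale factor $a$, Hubble rate $H$ and cosmic time $t$, in units $8\pi G=c=1$. Matter is neglected, since it is diluted in the future. We define
\begin{equation}
n\coloneqq\ln a,\qquad \epsilon\coloneqq\frac{d\ln H}{dn}=-\frac32(1+w),
\end{equation}
so that the scalar curvature is $R=6H^2(2+\epsilon)$. By a \emph{rip history} we mean a smooth function $H(n)>0$ on $n\geq n_\star$ for which $\epsilon$ is positive and bounded, $dR/dn>0$ and $H\to\infty$. The subscript $\star$ denotes a late reference moment, which we are free to move further into the future.

The standard LR follows from the effective equation of state $p=-\rho-A\sqrt\rho$ with $A>0$ \cite{LR}. Then $\dot H=\beta H$, where $\beta\coloneqq\sqrt3A/2$. In terms of $h\coloneqq H/\beta$,
\begin{equation}\label{LRhist}
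h=h_\star e^{\beta(t-t_\star)},\quad \frac{dh}{dn}=1,\quad R=6\beta^2h(1+2h),
\end{equation}
and $\epsilon=1/h$. Hence both $R$ and $\ln a$ grow exponentially with time.

This model belongs to the family \cite{EOS}
\begin{equation}\label{EOS}
p=-\rho-A\rho^\alpha ,
\end{equation}
which gives a rip history for every $\alpha\leq1$. The final event is a LSBR for $\alpha\leq0$, a LR for $0<\alpha\leq1/2$ and a BR for $1/2<\alpha\leq1$ \cite{Review}. Here $\epsilon=\frac32A\rho^{\alpha-1}$, which is constant for $\alpha=1$. For $\alpha<1$, the continuity equation makes $\rho^{1-\alpha}$ linear in $n$, and $\epsilon\sim1/[2(1-\alpha)n]$. Thus, all the models with $\alpha<1$ satisfy
\begin{equation}\label{L2}
\epsilon\to0,\qquad \int^\infty\epsilon^2\,dn<\infty .
\end{equation}

\section{The LR in $f(R)$ theories of gravity\label{sec:fR}}

A given history is reproduced by a two-parameter family of theories. In this section we show that its members are distinguished by their horizon entropy, which will later decide their quantum fate.

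\subsection{Reconstruction and horizon entropy\label{sec:rec}}

For the action $\frac12\int d^4x\sqrt{-g}f(R)$, and with $F\coloneqq f_R=df/dR$, the Friedmann equation is
\begin{equation}\label{Fried}
RF-f=6H^2F+6H\dot F .
\end{equation}
Its time derivative gives $\ddot F-H\dot F+2\dot HF=0$, that is,
\begin{equation}\label{Flin}
F''+(\epsilon-1)F'+2\epsilon F=0 ,
\end{equation}
where primes in this section denote $d/dn$. Conversely, for any solution of Eq.~(\ref{Flin}), the function $f$ defined by Eq.~(\ref{Fried}) obeys $\dot f=F\dot R$. Reconstructed theories and solutions of Eq.~(\ref{Flin}) are therefore in one-to-one correspondence. We only admit theories with $f_R>0$ and $f_{RR}>0$ for $R\geq R_\star$. For them $r\coloneqq F'/F$ is positive, and it satisfies
\begin{equation}\label{Ric}
r'=r-r^2-\epsilon r-2\epsilon .
\end{equation}
If $r\geq1$, then $r'\leq-2\epsilon$. Since $\int\epsilon\,dn$ diverges, $r$ eventually falls below one and stays there. We may thus assume $0<r<1$.

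Now let $x\coloneqq\frac12\ln F$. In the Einstein frame the scale factor is $\tilde a=ae^x$, the proper time is $d\tilde t=e^xdt$, and the canonical scalaron is $\phi=\sqrt6\,x$. We denote the number of e-folds in that frame by $N\coloneqq\ln\tilde a$, and we introduce the rates
\begin{equation}
v\coloneqq\dot x=\frac{Hr}{2},\quad \Gamma\coloneqq\dot N=H+v,\quad b\coloneqq\frac v\Gamma=\frac{r}{2+r}.
\end{equation}
The Einstein-frame Hubble rate is $\tilde H=\Gamma e^{-x}$. The Gibbons-Hawking entropy of its horizon is
\begin{equation}\label{S}
S\coloneqq\frac{8\pi^2}{\hbar\tilde H^2}=\frac{8\pi^2F}{\hbar\Gamma^2}=\frac{48\pi^2(1-b^2)f_R^2}{\hbar\,(Rf_R-f)},
\end{equation}
where the last form follows from Eq.~(\ref{Fried}). As $0<b<1/3$, whether $S$ is bounded can be read from $f$ alone. Differentiating $S$ and using Eq.~(\ref{Ric}), we find
\begin{equation}\label{Sx}
\frac{d\ln S}{dn}=\frac{3r^2}{2+r},\qquad\text{or}\qquad b=\frac{S_x}{6S},
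\end{equation}
with $S_x\coloneqq dS/dx$. This is the $f(R)$ version of the growth of entropy during inflation \cite{Arkani}.

Equation~(\ref{Sx}) has three consequences. First, $S$ increases, and it has a finite limit $S_\infty$ if and only if $r$ is square integrable. Second,
\begin{equation}\label{FH}
e^{2x}=F\geq\frac{\hbar S_\star}{8\pi^2}H^2 ,
\end{equation}
so the rip lies at $x=\infty$. We can therefore regard $R$, $S$, $\Gamma$, $v$ and $b$ as functions of $x\in[x_\star,\infty)$. Third, $-d\ln\tilde H/dN=3b^2<1/3$. The Einstein frame always accelerates, and modes keep leaving the horizon.

\subsection{Theories with a bounded entropy\label{sec:class}}

Since $r$ is bounded, Eq.~(\ref{Ric}) can be integrated as
\begin{equation}\label{int}
r=K\left[2\epsilon+\epsilon r+r^2\right],\quad K[g](n)\coloneqq\!\int_0^\infty\!\! e^{-m}g(n+m)\,dm .
\end{equation}
The operator $K$ preserves positivity and increases neither the supremum norm nor the $L^2$ norm.

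Suppose first that $\liminf\epsilon>0$. Then $r\geq2K[\epsilon]$ is bounded away from zero, and so is $b$. By Eq.~(\ref{Sx}), $S$ grows at least exponentially with $x$ in every admissible theory.

Suppose next that the history satisfies (\ref{L2}). The following argument is a direct version of the Hartman-Wintner method \cite{HW}. Choose $n_\star$ so that $\epsilon\leq1/20$, and consider the continuous functions with $0\leq r\leq1/4$. The right-hand side of Eq.~(\ref{int}) maps this set into itself, because $\frac1{10}+\frac1{80}+\frac1{16}<\frac14$. It is a contraction with constant $\frac1{20}+\frac12$. Hence it has a fixed point $r_-$, which is positive, solves Eq.~(\ref{Ric}) and obeys
\begin{equation}
r_-\leq2K[\epsilon]+\tfrac3{10}K[r_-].
\end{equation}
Taking the upper limit gives $r_-\to0$. The same estimate applies to each step of the iteration started at $r=0$, so all the iterates have $L^2$ norm below $3\|\epsilon\|_2$. By Fatou's lemma, $r_-$ is square integrable.

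Therefore, $F_-\coloneqq\exp\int r_-dn$ defines an admissible theory with $S_\infty<\infty$. Since $\Gamma\sim H$ and $R\sim12H^2$, Eq.~(\ref{S}) gives
\begin{equation}
f(R)\sim\frac{\hbar S_\infty}{192\pi^2}R^2\qquad(R\to\infty).
\end{equation}
We call this theory, together with its positive multiples, the \emph{quadratic theory} of the given history.

The general solution of Eq.~(\ref{Flin}) follows by reduction of order,
\begin{equation}
F=F_-\,(k_1+k_2J),\qquad J\coloneqq\int_{n_\star}^n\frac{e^m\,dm}{HF_-^2}.
\end{equation}
We have $J''/J'=1-\epsilon-2r_-\to1$. Thus $J\to\infty$ and, by l'H\^opital's rule, $J'/J\to1$. For $k_2<0$, $F$ becomes negative. For $k_2>0$,
\begin{equation}\label{dom}
r\to1,\qquad b\to\tfrac13,\qquad \ln S\sim2x .
\end{equation}
In conclusion, for a history satisfying (\ref{L2}), the entropy is bounded in the quadratic theory and grows exponentially with $x$ in all the other admissible theories.

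\subsection{$f(R)$ theories predicting the LR\label{sec:fRLR}}

For the history (\ref{LRhist}), Eq.~(\ref{Flin}) is the Laguerre equation $hF''+(1-h)F'+2F=0$. With $L\coloneqq h^2-4h+2$, its general solution is
\begin{equation}\label{FLR}
F=\frac{\beta^2}{6}\left\{C_1L+C_2\left[L\Ei(h)-(h-3)e^h\right]\right\},
\end{equation}
where $\Ei$ is the exponential integral. With $M\coloneqq h^4-5h^3+2h^2+2h$, Eq.~(\ref{Fried}) then gives
\begin{equation}\label{fLR}
f=\beta^4\left\{C_1M+C_2\left[M\Ei(h)+h(1+4h-h^2)e^h\right]\right\}.
\end{equation}
This is the family of Refs.~\cite{MOK,BBM}. The square bracket in Eq.~(\ref{FLR}) behaves as $4e^h/h^3$. Hence $C_2<0$ is not admissible, while $C_2>0$ leads to the behaviour (\ref{dom}).

The remaining case, $C_2=0$ and $C_1>0$, is the one quantized in Ref.~\cite{BBM}, where it was selected for technical reasons. Taking $h_\star\geq5$, we find
\begin{gather}
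v=\frac{\beta h(h-2)}{L},\qquad \Gamma=\frac{\beta h^2(h-3)}{L},\label{vG}\\
S=\frac{S_\infty L^3}{h^4(h-3)^2}=S_\infty\left[1-\frac6h+\mathcal O(h^{-2})\right],\label{SLR}
\end{gather}
with $S_\infty=4\pi^2C_1/(3\hbar)$. It is the quadratic theory of the LR.

\section{The LR in quantum $f(R)$ cosmology\label{sec:Q}}

It is easy to estimate why inhomogeneous modes matter. In the quadratic theory, the classical solution needs $h$ e-folds to double the Hubble rate. Each e-fold adds a variance $1/(3S)$ to the long-wavelength part of $x$. Since $S$ saturates, the accumulated variance reaches unity when $h$ is of order $S_\infty$, however small $\hbar$ may be. We now follow the evolution through this regime.

\subsection{Stochastic equation for the scalaron\label{sec:SDE}}

The scalaron coarse-grained over a horizon obeys \cite{Starobinsky,SB,TW}
\begin{equation}
d\phi=-\frac{2}{\tilde H}\frac{d\tilde H}{d\phi}\,dN+\frac{\sqrt\hbar\,\tilde H}{2\pi}\,dW ,
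\end{equation}
where $W$ is a standard Wiener process and we use the It\^o convention. The drift is that of the exact classical solution, with no slow-roll expansion. The noise is that of a massless field in the Bunch-Davies state, and its amplitude becomes exact as $b\to0$, which is the case in the quadratic theories. Other amplitudes and conventions are covered in Appendix~\ref{app:valid}. In our variables,
\begin{equation}\label{SDE}
dx=\frac{S_x}{6S}\,dN+\frac{dW}{\sqrt{3S}},\qquad dt=\frac{dN}{\Gamma(x)},
\end{equation}
and $\ln a=N-x$. Here $t$ is the Jordan-frame proper time along a comoving worldline, and all probabilities refer to that worldline. The curvature is the function $R(x)$, and for the LR we keep $h$ as a label for $R$ through Eq.~(\ref{LRhist}).

The reconstruction describes only the region $x\geq x_\star$, so we place a reflecting boundary at $x_\star$ and start from any $x_0>x_\star$. The coefficients of the equation for $x$ are smooth and bounded, and its solution exists for all $N$. We say that \emph{the rip occurs} if $x\to\infty$, and hence $R\to\infty$, as $N\to\infty$. The total time $t$ may be finite or infinite, so this definition includes the BR, the LR and the LSBR.

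\subsection{Probability of the rip\label{sec:prob}}

Following the usual first-passage analysis \cite{VS,RW}, let
\begin{equation}
s(x)\coloneqq\int_{x_\star}^xe^{-S(x')}dx' .
\end{equation}
Since $s_{xx}+S_xs_x=0$, It\^o's formula shows that $s(x)$ is a martingale until $x$ reaches $x_\star$. The noise does not vanish, so $x$ leaves any bounded interval almost surely. Therefore, for $x_1>x_0$,
\begin{equation}\label{exit}
\Prob[x\text{ reaches }x_1\text{ before }x_\star]=\frac{s(x_0)}{s(x_1)} .
\end{equation}

If $s(\infty)=\infty$, this tends to zero as $x_1\to\infty$, and $x$ returns to $x_\star$ with probability one. By the Markov property it does so at arbitrarily late times. It also crosses from $x_\star$ to $x_\star+1$ infinitely often. The proper durations of these crossings are independent, positive and identically distributed, so the total proper time is infinite.

If $s(\infty)<\infty$, then $x$ never reaches $x_\star$ with probability $s(x_0)/s(\infty)>0$. In that event $x$ is unbounded and the bounded martingale $s(x)$ converges, which forces $x\to\infty$. After each reflection $x$ reaches $x_\star+1$ again and has the same positive chance of escaping, so it escapes almost surely. We have thus shown that, for any rip history and any admissible theory,
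\begin{equation}\label{crit}
\Prob[\text{rip}]=
\begin{cases}
1,&\displaystyle\int^\infty e^{-S}\,d\ln f_R<\infty,\\[8pt]
0,&\displaystyle\int^\infty e^{-S}\,d\ln f_R=\infty .
\end{cases}
\end{equation}

The integral diverges when $S$ is bounded and converges when $S$ grows exponentially with $x$. Combining Eq.~(\ref{crit}) with Sec.~\ref{sec:class}, we arrive at our main result.

\emph{For a rip history satisfying (\ref{L2}), the rip has probability zero in the quadratic theory and probability one in every other admissible theory. For a history with $\limsup w<-1$, it has probability one in every admissible theory.}

In particular, in the family (\ref{fLR}) the LR is avoided if and only if $C_2=0$. The LSBR with $\alpha=0$ is avoided in its quadratic theory, which is $f\propto R^2-18AR+9A^2$ \cite{fRLSBR}. The finite-time singularities with $1/2<\alpha<1$ are removed in their quadratic theories as well. On the other hand, the BR with constant $w$ persists, although the DW criterion can be fulfilled for it \cite{fRBR}.

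In the theories obeying (\ref{dom}), even the rate of approach to the rip is unchanged. Let $T(x)\coloneqq\int_{x_\star}^x dx'/v$ be the classical time. From $v=Hr/2$ and Eq.~(\ref{Ric}), both $T_x=1/v$ and $T_{xx}=-\dot v/v^3$ are $\mathcal O(1/H)$. After the last reflection,
\begin{equation}
d(T-t)=\frac{T_{xx}}{6S}\,dN+\frac{T_x}{\sqrt{3S}}\,dW .
\end{equation}
The noise in Eq.~(\ref{SDE}) contributes $o(N)$ to $x$, so $x/N\to1/3$ and $\int dN/S<\infty$ almost surely. The first term is then integrable, and the second has finite quadratic variation. Hence $T-t$ converges, and the trajectory is asymptotically the classical one up to a random shift of time. For the LR with $C_2>0$, this means that $Re^{-2\beta t}$ has a finite positive limit.

\subsection{Stationary state replacing the rip\label{sec:stat}}

From now on we assume $S_\infty<\infty$. In the time $t$, Eq.~(\ref{SDE}) has drift $v$ and variance $\Gamma/(3S)$ per unit time. The probability density of $x$ thus obeys
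\begin{equation}
\partial_tP=\partial_x\left[e^S\,\partial_x\left(\frac{\Gamma e^{-S}}{6S}P\right)\right].
\end{equation}
Since $\Gamma\propto e^x/\sqrt S$, the stationary solution with no flux is
\begin{equation}\label{Pinf}
P_\infty(x)\propto\frac{Se^S}{\Gamma}\propto S^{3/2}e^{S}e^{-x}.
\end{equation}
This is normalizable thanks to the factor $e^{-x}$. That factor is absent in Einstein-frame time \cite{VS}, and it reflects that Jordan-frame clocks record very little time at high curvature. In terms of the entropy deficit $z\coloneqq S_\infty-S$, Eq.~(\ref{Sx}) gives
\begin{equation}\label{vbar}
P_\infty|dx|=\frac{\bar v}{v}\,e^{-z}|dz|,\qquad \frac1{\bar v}\coloneqq\int_0^{z_\star}\frac{e^{-z}}{v}\,dz .
\end{equation}
A recurrent one-dimensional diffusion with a normalizable stationary density converges to it in total variation from any initial state. Moreover, the fraction of time spent in any set converges almost surely to its stationary probability \cite{RW}. Hence $P_\infty$ is the final state of the universe.

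The probability of a large curvature can also be bounded at all times. Take two copies of the process that evolve independently until they meet and together afterwards. They never change order, so $\Prob[x(t)>x_1]$ is a nondecreasing function of $x_0$. Averaging it over $x_0$ with the weight $P_\infty$ gives $\int_{x_1}^\infty P_\infty dx$. Consequently,
\begin{equation}
\Prob[x(t)>x_1]\leq\frac{\int_{x_1}^\infty P_\infty\,dx}{\int_{x_0}^\infty P_\infty\,dx}.
\end{equation}
The numerator is $\mathcal O(e^{-x_1})$, and $R=\mathcal O(e^{2x})$ by Eq.~(\ref{FH}). Therefore,
\begin{equation}\label{DW}
\sup_{t}\,\Prob[R(t)>R_1]\leq\frac{C}{\sqrt{R_1}},
\end{equation}
with $C$ independent of $R_1$. In a quadratic theory $Re^{-2x}$ tends to a positive constant, so Eq.~(\ref{Pinf}) shows that the exponent is optimal. Equation~(\ref{DW}) expresses the idea behind the DW criterion with a normalized probability. It holds for every initial curvature, with no solution discarded. In the classical theory its left-hand side equals one.

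The expansion law changes too. We show in Appendix~\ref{app:late} that, in distribution,
\begin{equation}\label{law}
\frac{\ln a}{t^2}\longrightarrow\frac{3S_\infty\bar v^2}{\xi^2}\qquad(t\to\infty),
\end{equation}
where $\xi$ is a standard normal variable. Thus the LR, the LSBR and the BR with $\alpha<1$ all end with the same law in their quadratic theories.

Note that the curvature is not bounded along a worldline. It makes brief excursions to arbitrarily large values and comes back. In a quadratic theory, the time $t_1$ at which it first reaches $R_1$ satisfies, in distribution,
\begin{equation}\label{first}
\frac{2\bar v\,t_1}{\ln R_1}\longrightarrow\mathcal E\qquad(R_1\to\infty),
\end{equation}
where $\mathcal E$ is an exponential variable of unit mean (see Appendix~\ref{app:late}).

\subsection{Relaxation in the LR model\label{sec:relax}}

We finally specialize to the theory (\ref{fLR}) with $C_2=0$. Let $u\coloneqq1/h$ and $h_q\coloneqq6S_\infty$. Equations~(\ref{vG}) and (\ref{Pinf}) give the exact stationary law
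\begin{equation}\label{Pu}
P_\infty|dx|\propto Se^S\,\frac{1-2u}{1-3u}\,|du|,\qquad S=\frac{S_\infty\lambda^3}{(1-3u)^2},
\end{equation}
where $\lambda\coloneqq1-4u+2u^2$.

On $[0,u_\star]$ we have $z/h_q=u+\mathcal O(u^2)$ and $z/h_q\geq\kappa u$, for some $0<\kappa\leq1$ independent of $h_q$. Let $\zeta\coloneqq h_qu$. The density (\ref{Pu}), rescaled to equal one at $u=0$, then differs from $e^{-\zeta}$ by at most a constant times $(\zeta+\zeta^2)e^{-\kappa\zeta}/h_q$. Integrating this bound, and using $v=\beta[1+\mathcal O(u)]$, we get
\begin{equation}\label{Frechet}
\Prob_\infty[h>h_1]=1-e^{-h_q/h_1}+\mathcal O(h_q^{-1})
\end{equation}
and $\bar v=\beta[1+\mathcal O(h_q^{-1})]$. Hence the growth of the Hubble rate stops at values of order $6S_\infty\beta$.

To find when this happens, note that $du/dx=-\mu$, with $\mu\coloneqq u\lambda/(1-2u)$. It\^o's formula turns Eq.~(\ref{SDE}) into
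\begin{equation}\label{uSDE}
du=\beta\left(\frac{\psi}{h_q}-u\right)dt+\sqrt{\frac{2\beta u\chi}{h_q}}\,dW_t ,
\end{equation}
where $W_t$ is a Wiener process in the time $t$ and
\begin{equation}
\chi\coloneqq\frac{(1-3u)^3}{\lambda^2(1-2u)^2},\qquad \psi\coloneqq\chi\,\frac{d\ln\mu}{d\ln u}.
\end{equation}
Both functions are smooth on $[0,u_\star]$ and equal one at $u=0$. Thus the classical Hubble radius shrinks as $e^{-\beta t}$, while the fluctuations supply a nearly constant outward drift. For $u\ll1$, Eq.~(\ref{uSDE}) is the square-root process of Ref.~\cite{CIR}.

Take again two copies that merge when they meet, and let $\Delta\geq0$ be their difference in $u$. Before they meet, only the upper copy can touch $u_\star$, and its reflection reduces $\Delta$. With $\gamma\coloneqq\max|d\psi/du|$, which depends only on $h_\star$, Eq.~(\ref{uSDE}) implies $d\langle\Delta\rangle\leq-\beta(1-\gamma/h_q)\langle\Delta\rangle dt$. Let one of the copies be stationary. For any function $g$ with $|dg/d\zeta|\leq1$ we obtain
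\begin{equation}
\left|\langle g(\zeta)\rangle_t-\langle g(\zeta)\rangle_\infty\right|\leq\frac{h_q}{h_\star}\,e^{-\beta(1-\gamma/h_q)t},
\end{equation}
with $t$ measured from the initial moment. For $h_q\gg1$, the stationary state is therefore established within a time of about $t_q\coloneqq\beta^{-1}\ln(h_q/h_\star)$.

As an illustration, take the fitted value $A=2.75\times10^{-28}\,\mathrm m^{-1}$ \cite{Bouali} and the parameters of Ref.~\cite{Planck}. Then $\beta^{-1}\approx4.4\times10^{11}$~yr, and $h_\star\approx30$ when the scale factor is 100 times its present value. Normalizing $f_R=1$ at that moment gives
\begin{equation}
S_\infty\approx3\times10^{122},\qquad t_q\approx1.2\times10^{14}\ \mathrm{yr}.
\end{equation}
The corrections in Eq.~(\ref{Frechet}) are thus negligible. Although $H$ becomes enormous, the effective gravitational coupling $\hbar H^2/f_R\leq8\pi^2/S$ remains tiny at all times.

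\section{Conclusions\label{sec:con}}

Previous work showed that the DW criterion can be fulfilled at the LR by some approximate homogeneous wave functions in one $f(R)$ theory. Here we have included the long-wavelength quantum fluctuations and obtained the probability of the event in all the admissible theories that predict it. This probability is zero or one, according to the criterion (\ref{crit}).

The LR is avoided in the theory quantized in Ref.~\cite{BBM}, for every initial curvature. The curvature settles into the distribution (\ref{Pu}), it obeys the bound (\ref{DW}) at all times, and the expansion follows Eq.~(\ref{law}). In all the other members of the family the LR occurs at its classical rate. Theories with the same classical history can therefore have opposite quantum fates. We have shown that this dichotomy extends to every rip history satisfying (\ref{L2}).

The scope of these results should be kept in mind. They are consequences of the stochastic formalism, which is a leading-order description of the infrared fluctuations. They refer to a comoving worldline, and a measure weighted by physical volume could give a different answer. The function $f$ has been taken as exact at all curvatures, so any loop corrections must be included in it before applying Eq.~(\ref{crit}). This matters: a correction $R^2\ln R$ with a positive coefficient makes $S$ grow linearly with $x$, and the integral converges. Finally, avoidance means that the curvature does not tend to infinity. It does not save bound structures, which are disrupted long before $t_q$.

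\appendix

\section{Validity beyond the model (\ref{SDE})\label{app:valid}}

Equation~(\ref{SDE}) involves a noise amplitude, a stochastic convention, a boundary condition and a reduction to a single variable. To test these choices, let
\begin{equation}
dy=D\,dN+\Sigma\,dW\qquad\text{while }y>y_\star .
\end{equation}
The coefficients $D$ and $\Sigma$ are bounded, but they may depend on the whole past history. Nothing is assumed about the region $y\leq y_\star$. We start at $N=0$ and call $N_1$ the first time at which $y=y_\star$.

Suppose that $\Sigma^2\geq\sigma^2>0$ and $D\leq g(y)$, where $g\geq0$ is continuous and integrable. Define the bounded function $\Phi(y)\coloneqq2\sigma^{-2}\int_{y_\star}^yg\,dy'$, and define $Q$ by $Q(y_\star)=0$ and
\begin{equation}
Q_y=\frac2{\sigma^2}\,e^{-\Phi(y)}\int_y^\infty e^{\Phi(y')-y'}dy' .
\end{equation}
The function $Q$ is increasing, concave and bounded, and
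\begin{equation}
\tfrac12\Sigma^2Q_{yy}+DQ_y\leq\tfrac12\sigma^2Q_{yy}+gQ_y=-e^{-y}.
\end{equation}
Hence $Q(y)+\int_0^N e^{-y}dN'$ is a non-negative supermartingale up to $N_1$, and
\begin{equation}\label{ret}
\left\langle\int_0^{N_1}e^{-y}dN\right\rangle\leq Q(\infty).
\end{equation}
By the same calculation, the unbounded function $\int_{y_\star}^ye^{-\Phi}dy'$ is also a non-negative supermartingale, so it has a finite limit. If $N_1$ were infinite, $y$ would then have a finite limit and the integral in Eq.~(\ref{ret}) would diverge. Thus $N_1<\infty$ almost surely. Restarting the argument at every integer $N$ shows that $y\to\infty$ has probability zero. If $dt\leq Ce^{-y}dN$, Eq.~(\ref{ret}) also bounds the mean proper time of return, uniformly in the initial curvature.

For $S_\infty<\infty$ these hypotheses hold with $y=x$ and $g=S_x/(6S)$. They still hold if the noise is multiplied by any factor lying between two positive constants. They also hold in the Stratonovich convention, which adds the negative drift $-S_x/(12S^2)$.

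We can also let the velocity of the scalaron be an independent variable. For the LR with $C_2=0$, the Einstein-frame potential $V=(RF-f)/(2F^2)$ and its slope are
\begin{gather}
V=\frac{18}{C_1}\frac{h^2(h^2-2h-2)}{L^2},\\
\nu\coloneqq-\frac{V_x}{6V}=\frac{3h^2-4h-2}{3h(h^2-2h-2)} .
\end{gather}
For $h\geq5$ we have $0<\nu\leq2/h$ and $V\geq18/C_1$. For a nearly massless field the noise in the velocity $\eta$ is negligible, and the phase-space equations \cite{GV} take the form
\begin{align}
dx&=\eta\,dN+\sqrt{\frac{\hbar\tilde H^2}{24\pi^2}}\,dW,\\
d\eta&=3(1-\eta^2)(\nu-\eta)\,dN,
\end{align}
with $3\tilde H^2=V/(1-\eta^2)$ and $|\eta|<1$. While $h\geq h_\star$, $|\eta|$ cannot exceed the larger of its initial value and $2/h_\star$. Hence $y\coloneqq x+\frac13\operatorname{artanh}\eta$ stays within a bounded distance of $x$, and we choose $y_\star$ so that $y\geq y_\star$ implies $x\geq x_\star$. The drift of $y$ is exactly $\nu=\mathcal O(e^{-y})$, and its noise lies between two positive constants. The previous argument applies, so the LR has probability zero for every initial velocity.

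Finally, suppose that $D\geq b_0>0$ and $\Sigma^2\leq\sigma^2$. This covers, for any bounded noise amplitude, all the theories that we found to end in a rip. Now $\exp(-2b_0y/\sigma^2)$ is a supermartingale, so that
\begin{equation}
\Prob[N_1<\infty]\leq\exp\left[-\frac{2b_0(y_0-y_\star)}{\sigma^2}\right].
\end{equation}
When $N_1=\infty$, the noise contributes $o(N)$ and $y\to\infty$. As $\sigma^2$ is of order $1/S_\star$, the rip occurs up to a probability exponentially small in the entropy, whatever the boundary condition is.

\section{Late-time laws\label{app:late}}

Let $S_\infty<\infty$, and define $y\coloneqq\int_{x_\star}^xe^zdx'$ and the clock $d\tau\coloneqq e^{2z}dN/(3S)$. As in Sec.~\ref{sec:prob}, $y$ has no drift, and its quadratic variation is $\tau$. Thus $y$ has the law of $|B_\tau|$, with $B$ a standard Brownian motion, and
\begin{equation}
dN=3Se^{-2z}d\tau,\quad dt=k\,d\tau,\quad k\coloneqq\frac{3Se^{-2z}}{\Gamma}.
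\end{equation}
From Eqs.~(\ref{Sx}) and (\ref{vbar}),
\begin{equation}
\int_{-\infty}^\infty k(|y|)\,dy=\int_{x_\star}^\infty\frac{6Se^{-z}}{\Gamma}\,dx=\frac1{\bar v}.
\end{equation}

We use three classical facts about the local time $\ell_\tau$ of $B$ at the origin \cite{KR,RY}. (i) For any integrable $g\geq0$, the ratio $\ell_\tau^{-1}\int_0^\tau g(B)d\tau'$ tends almost surely to $\int g\,dy$. (ii) As $\tau\to\infty$, $\ell_\tau/\sqrt\tau\to|\xi|$ in distribution and $\ell_\tau/\tau\to0$ almost surely. (iii) If $B$ starts at the origin, the local time accumulated before $|B|$ reaches $Y$ has the law of $Y\mathcal E$.

By (i), $t/\ell_\tau\to1/\bar v$. Then (ii) gives, for any $c>0$,
\begin{equation}
\Prob[\tau(t)>ct^2]=\Prob[t(\tau=ct^2)<t]\to\Prob[\sqrt c\,|\xi|<\bar v],
\end{equation}
so that $\tau/t^2\to\bar v^2/\xi^2$ in distribution. The function $3Se^{-2z}$ is bounded and tends to $3S_\infty$ as $y\to\infty$. By (i) and (ii), $B$ spends a vanishing fraction of the time $\tau$ in any bounded interval. Hence $N/\tau\to3S_\infty$ almost surely. Since $\ln a=N-x$ and the distribution of $x$ converges, Eq.~(\ref{law}) follows.

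As $Y\to\infty$, the probability that $B$ visits the origin before $|B|$ reaches $Y$ tends to one. By (i) and (iii), the proper time $t_1$ needed to reach $Y$ then satisfies $\bar v\,t_1/Y\to\mathcal E$ in distribution. In a quadratic theory $y\sim x\sim\frac12\ln R$, which gives Eq.~(\ref{first}).

\end{document}
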